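\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\ShCat}{\mathbf{Cat}}
\newcommand{\Filt}{\mathbf{Filt}}
\newcommand{\Sod}{\mathbf{Sod}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
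\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of descent for semiorthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Antieau and Elmanto that
semiorthogonal decompositions indexed by any poset form an fppf stack. The
proof includes fppf descent for small linear categories. The only descent
theorem it assumes is faithfully flat descent for complexes of modules.

\paragraph{Key Words.}
Linear categories, admissible subcategories, flat descent.

\paragraph{Mathematics Subject Classification 2020.}
14F08, 14A20, 18G80, 18N60.
\end{abstract}

\section{Introduction}

A semiorthogonal decomposition is often easiest to find on a cover. A
Severi--Brauer scheme, for instance, is locally a projective space, where one
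has Beilinson's decomposition. Returning to the base raises two questions.

\begin{question}[Categories]\label{q:cat}
Let $R\to S$ be an fppf cover. Does every $S$-linear category with a descent
datum come from an $R$-linear category?
\end{question}

\begin{question}[Admissibility]\label{q:adm}
Suppose that a subcategory of an $R$-linear category becomes admissible over
$S$. Is it admissible over $R$?
\end{question}

Antieau and Elmanto~\cite{ae} answered both in the affirmative. Let $\Cat_R$ be
the $\infty$-category of $\Perf(R)$-modules in small idempotent complete stable
$\infty$-categories, and let $\ShCat$ be the prestack $R\mapsto\Cat_R$. For a
poset $P$, consider the full subprestacks
\[
\Sod_P\subseteq\Filt_P\subseteq\Fun(P,\ShCat)
\]
defined as follows. A diagram $\F_\star\Cc$ lies in $\Filt_P$ if all the
functors $\F_p\Cc\to\F_q\Cc$ are fully faithful. It lies in $\Sod_P$ if these
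functors, and also the functors $\F_p\Cc\to\colim_P\F_\star\Cc$, are inclusions
of admissible subcategories. Our aim is to reprove the main
theorem~\cite[Theorem~1.4]{ae}.

\begin{theorem}[Semiorthogonal decompositions, Corollary~\ref{cor:sod}]
\label{thm:main}
Let $P$ be an arbitrary poset. Then $\Sod_P$ satisfies fppf descent, as do its
variants defined using right or left admissibility.
\end{theorem}

We also recover the version of Question~\ref{q:adm} over
stacks~\cite[Theorem~3.12]{ae}. Over rings, the argument needs no finiteness
hypothesis on the cover.

\begin{theorem}[Admissibility]\label{thm:adm}
Let $U\to X$ be either
\begin{enumerate}
\item[\rm(a)] a faithfully flat morphism of affine schemes, or
\item[\rm(b)] an fppf cover of a $1$-affine algebraic stack.
\end{enumerate}
An inclusion $\A\subseteq\Cc$ of $X$-linear categories is right admissible if
and only if $\A_U\subseteq\Cc_U$ is. Likewise for left admissible and for
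admissible inclusions.
\end{theorem}

When $P$ is a point, Theorem~\ref{thm:main} says that $\ShCat$ is a stack, so a
complete proof must answer Question~\ref{q:cat}. In~\cite{ae} this is done by
starting from Lurie's descent theorem for presentable linear
categories~\cite[Theorem~D.3.6.2]{sag}, adapting the proof
of~\cite[Theorem~D.5.3.1]{sag} to descend compact generation along Nisnevich
and finite flat covers, and then descending compactness. We use none of these.
Descent for modules shows that a descent datum of small categories is effective
as soon as its global objects generate. We produce enough global objects by two
direct summand arguments: $x$ is a summand of $T'\otimes x$ for a finite locally
free cover $T\to T'$, and $y$ is a summand of $y\oplus\Sigma y$, which extends
across a Zariski cover by two opens.

For Question~\ref{q:adm}, the proof in~\cite{ae} glues the local adjoints. This
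takes a Beck--Chevalley computation and a coherence argument, which is carried
out with Cartesian fibrations and the Riehl--Verity theory of adjunctions. We
observe instead that $\A$ is right admissible exactly when a certain full
subcategory of $\Fun(\Delta^1,\Cc)$ projects to $\Cc$ by an equivalence. Full
subcategories require no coherence data, and a limit of equivalences is an
equivalence.

Section~\ref{sec:cat} treats Question~\ref{q:cat}. Section~\ref{sec:sod} treats
Question~\ref{q:adm} and finishes both proofs.

Several of the ingredients are old. The reduction to Zariski and finite flat
covers, with a pushforward in the second case, is To\"en's method for gluing
compact generators of presentable dg categories~\cite{toen}, which builds on an
idea of Gabber; see also~\cite[Section~6]{ag} and~\cite{hr}. The use of
$y\oplus\Sigma y$ is due to Thomason--Trobaugh~\cite{tt} and
Neeman~\cite{neeman}, and was applied to generators by Bondal--Van den
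Bergh~\cite{bvdb}. The ideal in Step~3 below is Quillen's patching
device~\cite{quillen}. Describing admissibility by triangles goes back to
Bondal--Kapranov~\cite{bk}, and a formulation by categories of arrows appears
in~\cite{dkss}. Our contribution is to arrange these ideas so that descent for
large categories and the gluing of adjoints both drop out.

Earlier descent theorems for semiorthogonal decompositions were proved by
Elagin~\cite{elagin} and Bergh--Schn\"urer~\cite{bs}, and base change was
studied by Kuznetsov~\cite{kuznetsov}. The result closest to our
Lemma~\ref{lem:limit} is the theorem of Scherotzke--Sibilla--Talpo on limits of
decompositions~\cite[Theorem~A]{sst}, which is proved by taking limits of
adjoints; compare~\cite[Corollary~4.7.4.18]{ha}. None of these results is
used below.

\paragraph{Notation.}
We write $\Map$ for mapping spectra in stable $\infty$-categories and for
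mapping spaces otherwise. For a ring map $R\to S$, we write $S^\bullet$ for the
\v{C}ech nerve, so that $S^n=S^{\otimes_R(n+1)}$, and $\Tot$ for the limit over
$\Delta$. Subscripts denote base change, and a subscript $f$ denotes inverting
the element $f$.

\paragraph{Conventions.}
Rings are commutative. Objects {\bf generate} a stable $\infty$-category if no
proper thick subcategory contains them. A {\bf prestack} is a functor from rings
to large $\infty$-categories. It is an fppf {\bf stack} if and only if it
preserves finite products and takes $R\to S^\bullet$ to a limit diagram whenever
$R\to S$ is faithfully flat and finitely
presented~\cite[Proposition~A.3.3.1]{sag}. We work over $\mathbb{Z}$; the
statements over any other base follow by restriction.

\section{The stack of linear categories}\label{sec:cat}

This section shows that $\ShCat$ and $\Filt_P$ are stacks.

\subsection{Background on linear categories}

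For an algebraic stack $X$, an {\bf $X$-linear category} is a $\Perf(X)$-module
in small idempotent complete stable $\infty$-categories. We use the standard
formalism of such modules, for which see~\cite{hss} and~\cite[Section~2]{perry}.
Limits are computed on underlying $\infty$-categories. For $u\colon U\to X$,
base change $\Cc\mapsto\Cc_U=\Perf(U)\otimes_{\Perf(X)}\Cc$ is left adjoint to
restriction of scalars, and the objects $w\otimes x_U$, with $w\in\Perf(U)$ and
$x\in\Cc$, generate $\Cc_U$. When $U$ is affine the objects $x_U$ suffice.

Objects $x,y\in\Cc$ have a mapping object $\Hom(x,y)\in\Ind\Perf(X)$, defined by
$\Map(v,\Hom(x,y))\simeq\Map(v\otimes x,y)$ for $v\in\Perf(X)$. It commutes with
base change:\footnote{Here is the usual reason. The functor
$-\otimes x\colon\Ind\Perf(X)\to\Ind\Cc$ preserves compact objects, so its right
adjoint $\Hom(x,-)$ preserves colimits. This adjoint is linear because perfect
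complexes are dualizable. The adjunction may therefore be tensored with
$\Ind\Perf(U)$, and evaluating on $y_U$ gives the formula.}
\begin{equation}\label{eq:hom}
\Hom(x_U,y_U)\simeq u^*\Hom(x,y).
\end{equation}
For a ring map $R\to T$, this reads $\Hom(x_T,y_T)\simeq T\otimes_R\Hom(x,y)$ in
the derived $\infty$-category $\D(T)$. Checking on generators, we see
from~\eqref{eq:hom} that base change preserves fully faithful functors.

Every thick subcategory $\A$ of an $R$-linear category $\Cc$ is $R$-linear, and
is the kernel of the $R$-linear functor from $\Cc$ to the idempotent completed
Verdier quotient $\Cc/\A$. The prestack $\ShCat$ preserves finite products,
since idempotents of the base ring split linear categories and linear functors.
Full faithfulness and admissibility can be checked on each factor.

Beyond this formalism we need two results, one on modules and one on schemes.
\begin{enumerate}
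\item[(I)] \emph{Flat descent for modules}~\cite[Corollary~D.6.3.3]{sag}. If
$R\to S$ is faithfully flat, then $\D(R)\simeq\Tot\D(S^\bullet)$. In particular,
$S\otimes_R\Tot M^\bullet\to M^0$ is an equivalence for every
$M^\bullet\in\Tot\D(S^\bullet)$.
\item[(II)] \emph{Refinement of covers}~\cite[Tag~05WN]{stacks}. Every fppf
covering of a scheme $Y$ is refined by a family of composites
\[
Z_{jk}\to W_{jk}\to W_j\to V_j\to Y,
\]
where $\{V_j\to Y\}_j$ and $\{W_{jk}\to W_j\}_k$ are Zariski open coverings and
the other two arrows are surjective and finite locally free.
\end{enumerate}
By refining the open coverings in (II), we may take all of $V_j$, $W_j$,
$W_{jk}$ and $Z_{jk}$ to be affine. The same section of the Stacks Project is
used in~\cite{ae}.

\subsection{Descent data}

Throughout this subsection $R\to S$ is any faithfully flat ring map.

\begin{lemma}\label{lem:detect}
Let $\phi\colon\A\to\Cc$ be an $R$-linear functor. If $\phi_S$ is fully faithful
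(resp.\ an equivalence), then so is $\phi$.
\end{lemma}

\begin{proof}
The first case follows from~\eqref{eq:hom} and faithful flatness. In the second
case we may therefore regard $\A$ as a thick subcategory of $\Cc$. The functor
$\Cc_S\to(\Cc/\A)_S$ vanishes on $\A_S=\Cc_S$. So if $q\in\Cc/\A$ is the image
of $x\in\Cc$, then $S\otimes_R\Hom(q,q)\simeq\Hom(q_S,q_S)\simeq0$. Hence
$q\simeq0$ and $x\in\A$.
\end{proof}

A {\bf descent datum} is an object of $\Tot\Cat_{S^\bullet}$, that is, a
cosimplicial $\Perf(S^\bullet)$-module $\Cc^\bullet$ whose structure maps are
base changes. Base change and totalization form an adjunction
\begin{equation}\label{eq:adj}
\Cat_R\rightleftarrows\Tot\Cat_{S^\bullet},\qquad
\Cc\mapsto\Cc_{S^\bullet},\qquad\Cc^\bullet\mapsto\Tot\Cc^\bullet.
\end{equation}
A descent datum is {\bf effective} if it is equivalent to some
$\Cc_{S^\bullet}$.

\begin{lemma}\label{lem:data}
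Let $\Cc^\bullet$ be a descent datum and let $\B$ be an $R$-linear category.
\begin{enumerate}
\item[\rm(a)] The counit $(\Tot\Cc^\bullet)_S\to\Cc^0$ is fully faithful.
\item[\rm(b)] The unit $\B\to\Tot\B_{S^\bullet}$ is an equivalence. Thus the
left adjoint in~\eqref{eq:adj} is fully faithful.
\item[\rm(c)] The datum $\Cc^\bullet$ is effective if and only if the image of
$\Tot\Cc^\bullet$ generates $\Cc^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x,y\in\Tot\Cc^\bullet$. By~\eqref{eq:hom}, the complexes
$M^n=\Hom(x^n,y^n)$ form an object of $\Tot\D(S^\bullet)$, and
$\Hom(x,y)\simeq\Tot M^\bullet$. On mapping objects from $x_S$ to $y_S$, the
counit is the map $S\otimes_R\Tot M^\bullet\to M^0$, which is an equivalence
by~(I). This suffices because the objects $x_S$ generate.

(b) The composite $\B_S\to(\Tot\B_{S^\bullet})_S\to\B_S$ is the identity. The
second functor is thus essentially surjective, and it is fully faithful by~(a).
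So the first functor is an equivalence, and Lemma~\ref{lem:detect} applies.

(c) By (b), the datum is effective if and only if the counit is an equivalence,
which can be checked in degree $0$. By (a), the counit identifies
$(\Tot\Cc^\bullet)_S$ with the thick subcategory of $\Cc^0$ generated by the
image of $\Tot\Cc^\bullet$.
\end{proof}

Part (b) shows that $T\mapsto\B_T$ is a stack on $R$-algebras. In particular, if
$f$ and $g$ generate the unit ideal of $T$, then
\begin{equation}\label{eq:mv}
\B_T\simeq\B_{T_f}\times_{\B_{T_{fg}}}\B_{T_g}.
\end{equation}

\subsection{Descent for categories and filtrations}

\begin{theorem}\label{thm:cat}
The prestack $\ShCat$ is an fppf stack.
\end{theorem}

\begin{proof}
Let $R\to S$ be faithfully flat and finitely presented. By
Lemma~\ref{lem:data}(b), it remains to show that each descent datum
$\Cc^\bullet$ is effective. For an $R$-algebra $T$, the base change
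$\Cc^\bullet_T=\Perf(T)\otimes_{\Perf(R)}\Cc^\bullet$ is a descent datum for
$T\to T\otimes_RS$. Put
\[
\Gamma(T)=\Tot\Cc^\bullet_T,
\]
and let $\Gg(T)\subseteq\Cc^0_T$ be the thick subcategory generated by the image
of $\Gamma(T)$. Call $T$ {\bf good} if $\Cc^\bullet_T$ is effective. By
Lemma~\ref{lem:data}(c), this means that $\Gg(T)=\Cc^0_T$.

If $T$ is good, then so is every $T$-algebra $T'$, and
$\Gamma(T)_{T'}\simeq\Gamma(T')$ by Lemma~\ref{lem:data}(b). The algebra $S$ is
good: the map $S\to S\otimes_RS$ has a retraction, so its \v{C}ech nerve is
split and every prestack satisfies descent along it. We must show that $R$ is
good.

\medskip\noindent
{\bf Step 1.} \emph{If $T\to T'$ is faithfully flat and finite locally free, and
$T'$ is good, then $T$ is good.}

Restriction of scalars is a $T$-linear functor $\Perf(T')\to\Perf(T)$. Tensoring
it with $\Cc^\bullet_T$ gives a map of cosimplicial categories
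$\rho^\bullet\colon\Cc^\bullet_{T'}\to\Cc^\bullet_T$. Hence $\rho^0$ carries the
image of $\Gamma(T')$ into the image of $\Gamma(T)$, and so carries
$\Cc^0_{T'}=\Gg(T')$ into $\Gg(T)$. For each $x\in\Cc^0_T$, it follows that
$T'\otimes x\simeq\rho^0(x_{T'})$ lies in $\Gg(T)$. The injection $T\to T'$
splits as a map of modules, as its cokernel is flat and finitely presented. So
$x$ is a summand of $T'\otimes x$, and $x\in\Gg(T)$.

\medskip\noindent
{\bf Step 2.} \emph{If $f$ and $g$ generate the unit ideal of $T$, and $T_f$ and
$T_g$ are good, then $T$ is good.}

Applying~\eqref{eq:mv} to each $\Cc^n$ and totalizing gives
\begin{equation}\label{eq:glue}
\Gamma(T)\simeq\Gamma(T_f)\times_{\Gamma(T_{fg})}\Gamma(T_g).
\end{equation}
Since $T_g$ is good, $\Gamma(T_{fg})\simeq\Gamma(T_g)_f$. By~\eqref{eq:hom}, any
map $z_f\to z'_f$ with $z,z'\in\Gamma(T_g)$ lifts to $\Gamma(T_g)$ after
multiplication by a power of $f$, which does not change its cofiber. The objects
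of the form $z_f$ are therefore closed under cofibers and shifts. As they
generate, every object of $\Gamma(T_{fg})$ is a summand of one of them.

Now let $y\in\Gamma(T_f)$, and write $y_g$ as the image of an idempotent $e$ on
some $z_f$. Then $(y\oplus\Sigma y)_g\simeq\cofib(1-e)$ lifts to $\Gamma(T_g)$.
By~\eqref{eq:glue}, $y\oplus\Sigma y$ lifts to $\Gamma(T)$, so the image of $y$
in $\Cc^0_{T_f}$ lies in $\Gg(T)_f$. These images generate because $T_f$ is
good, so $\Gg(T)_f=\Cc^0_{T_f}$. By symmetry $\Gg(T)_g=\Cc^0_{T_g}$.
Lemma~\ref{lem:detect}, applied to $T\to T_f\times T_g$, gives
$\Gg(T)=\Cc^0_T$.

\medskip\noindent
{\bf Step 3.} \emph{The ring $R$ is good.}

For any $R$-algebra $T$, the set $I=\{f\in T:T_f\text{ is good}\}$ contains $0$
and is closed under multiplication by $T$. It is closed under addition by
Step~2, applied to $T_{f+g}$. If $\Spec T$ is covered by good affine opens, then
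the ideal $I$ lies in no prime, so $1\in I$ and $T$ is good.

Apply (II) to $\Spec S\to\Spec R$, with all the schemes affine. Each $Z_{jk}$
maps to $\Spec S$ over $R$, so it is good. Then $W_{jk}$ is good by Step~1,
$W_j$ by the previous paragraph, $V_j$ by Step~1, and $R$ by the previous
paragraph.
\end{proof}

\begin{corollary}\label{cor:filt}
For every poset $P$, the prestack $\Filt_P$ is an fppf stack.
\end{corollary}

\begin{proof}
Since $\Fun(P,-)$ preserves limits, $\Fun(P,\ShCat)$ is a stack. A full
subprestack of a stack is a stack if membership can be checked on covers, and
for $\Filt_P$ this is Lemma~\ref{lem:detect}.
\end{proof}

\section{Semiorthogonal decompositions}\label{sec:sod}

We turn to Theorem~\ref{thm:adm}. Its proof uses Lemma~\ref{lem:data}(b) but not
Theorem~\ref{thm:cat}.

\subsection{Admissibility via arrows}

Let $X$ be an algebraic stack and $\A\subseteq\Cc$ a fully faithful inclusion of
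$X$-linear categories. It is {\bf right} (resp.\ {\bf left}) {\bf admissible} if
it has a right (resp.\ left) adjoint, and {\bf admissible} if it has both. Such
adjoints are automatically linear, as is required in~\cite{ae}. Indeed, for a
right adjoint $r$ and objects $a\in\A$, $x\in\Cc$ and $v\in\Perf(X)$, we have
\[
\Map(a,v\otimes rx)\simeq\Map(v^\vee\otimes a,x)\simeq\Map(a,r(v\otimes x)),
\]
and dually for a left adjoint. We write $\A^\perp$ for the thick subcategory of
objects $b$ with $\Map(a,b)\simeq0$ for all $a\in\A$. By dualizability, it too
is closed under the action of $\Perf(X)$.

\begin{definition}
Let $\E(\A,\Cc)\subseteq\Fun(\Delta^1,\Cc)$ be the full subcategory of arrows
$a\to x$ whose source lies in $\A$ and whose cofiber lies in $\A^\perp$. Let
$t\colon\E(\A,\Cc)\to\Cc$ send an arrow to its target.
\end{definition}

\begin{lemma}\label{lem:arrows}
The functor $t$ is fully faithful and its essential image is thick. It is an
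equivalence if and only if $\A\subseteq\Cc$ is right admissible.
\end{lemma}

\begin{proof}
The condition on the cofiber of $a\to x$ says that $\Map(a',a)\to\Map(a',x)$ is
an equivalence for all $a'\in\A$. So the spectrum of maps from $a'\to x'$ to
$a\to x$ is
\[
\Map(a',a)\times_{\Map(a',x)}\Map(x',x)\simeq\Map(x',x).
\]
The image of $t$ is thick because $t$ is exact and $\E(\A,\Cc)$ is stable and
idempotent complete. Finally, $x$ is in the image if and only if $\Map(-,x)$ is
representable on $\A$, and a right adjoint exists if and only if this holds for
every $x$.
\end{proof}

\subsection{Admissibility is local}

\begin{lemma}\label{lem:bc}
For any $U\to X$, base change carries $\E(\A,\Cc)$ into $\E(\A_U,\Cc_U)$. If
$\A\subseteq\Cc$ is right admissible, then so is $\A_U\subseteq\Cc_U$.
\end{lemma}

\begin{proof}
Let $a\in\A$ and $b\in\A^\perp$. Then $\Hom(a,b)\simeq0$ because $\A$ is closed
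under the action of $\Perf(X)$. By~\eqref{eq:hom},
$\Map(w\otimes a_U,b_U)\simeq0$ for all $w\in\Perf(U)$, so $b_U\in(\A_U)^\perp$.
This proves the first claim. If $\A$ is right admissible, then every $x\in\Cc$
is the target of an arrow $a\to x$ in $\E(\A,\Cc)$, and
$w\otimes a_U\to w\otimes x_U$ lies in $\E(\A_U,\Cc_U)$. The image of $t$ over
$U$ is thus a thick subcategory containing generators of $\Cc_U$, and we
conclude by Lemma~\ref{lem:arrows}.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(U_i)$ be a diagram of affine schemes over $X$ such that
$\A\to\lim_i\A_{U_i}$ and $\Cc\to\lim_i\Cc_{U_i}$ are equivalences. If every
$\A_{U_i}\subseteq\Cc_{U_i}$ is right admissible, then so is $\A\subseteq\Cc$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bc}, the full subcategories $\E_i=\E(\A_{U_i},\Cc_{U_i})$ form
a subdiagram of $\Fun(\Delta^1,\Cc_{U_i})$. Each target functor
$\E_i\to\Cc_{U_i}$ is an equivalence, hence so is $\lim_i\E_i\to\Cc$. Thus every
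$x\in\Cc$ fits into a cofiber sequence $a\to x\to b$ in $\Cc$ with
$a_{U_i}\in\A_{U_i}$ and $b_{U_i}\in(\A_{U_i})^\perp$ for all $i$. The first
condition says that $a\in\A$. The second gives
\[
\Map(a',b)\simeq\lim_i\Map(a'_{U_i},b_{U_i})\simeq0
\]
for all $a'\in\A$. So $a\to x$ lies in $\E(\A,\Cc)$, and Lemma~\ref{lem:arrows}
applies.
\end{proof}

Following~\cite{ae}, we call $X$ {\bf $1$-affine} if base change identifies the
$\infty$-category of $X$-linear categories with $\lim_{\Spec R\to X}\Cat_R$.

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
One direction is Lemma~\ref{lem:bc}. For the other, suppose that
$\A_U\subseteq\Cc_U$ is right admissible.

(a) Write $X=\Spec R$ and $U=\Spec S$. Each $\A_{S^n}\subseteq\Cc_{S^n}$ is
right admissible by Lemma~\ref{lem:bc}. By Lemma~\ref{lem:data}(b), we may apply
Lemma~\ref{lem:limit} to the diagram $\Spec S^\bullet$.

(b) For each $\Spec R\to X$ there is a faithfully flat $R\to S$ such that
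$\Spec S\to X$ factors through $U$. So $\A_R\subseteq\Cc_R$ is right admissible
by Lemma~\ref{lem:bc} and (a). By $1$-affineness, the spaces of linear functors
out of any $X$-linear category $\B$ satisfy
\[
\Map_X(\B,\Cc)\simeq\lim_{\Spec R\to X}\Map_R(\B_R,\Cc_R)
\simeq\lim_{\Spec R\to X}\Map_X(\B,\Cc_R).
\]
Hence $\Cc\simeq\lim\Cc_R$, and likewise $\A\simeq\lim\A_R$.\footnote{The size
of the index category is harmless. Taking $\B$ to be the free $X$-linear
category on $\Delta^n$ shows that these are also limits in large
$\infty$-categories.} Now apply Lemma~\ref{lem:limit}.

For left admissibility, reverse the arrows throughout: use arrows $x\to a$ with
$a\in\A$ whose fiber $b$ satisfies $\Map(b,a')\simeq0$ for all $a'\in\A$. The
two cases together give the statement for admissibility.
\end{proof}

We can now deduce Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:sod}
For every poset $P$, the prestack $\Sod_P$ and its right and left admissible
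variants are fppf stacks.
\end{corollary}

\begin{proof}
Base change is a left adjoint, so it commutes with forming
$\colim_P\F_\star\Cc$. Each of the three is therefore cut out of the stack
$\Filt_P$ by asking that certain functors, whose formation commutes with base
change, be fully faithful and (right, left) admissible. These conditions are
preserved by base change, by~\eqref{eq:hom} and Lemma~\ref{lem:bc}. They can be
checked on covers, by Lemma~\ref{lem:detect} and Theorem~\ref{thm:adm}(a).
\end{proof}

\begin{remark}
In the proof of Theorem~\ref{thm:main}, finite presentation of the cover is used
only to invoke (II) in Step~3.
\end{remark}

\end{document}
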